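\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\bfseries A short proof of the sharp distance bound between rank-two and rank-one tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eisenmann and Uschmajew proved that the smallest ratio of spectral to Frobenius norm among real symmetric order-$d$ tensors of border rank two is $(1-1/d)^{(d-1)/2}$, and that the minimizer is essentially unique. A short proof is given here, which consists in contracting the tensor with one explicit vector in all modes but one. The same computation applies to nonsymmetric and to complex tensors.
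\end{abstract}

\section{Introduction}

A matrix of rank two has two nonzero singular values, so its spectral norm is at least $1/\sqrt2$ times its Frobenius norm. For a tensor $A\ne0$, bounds of this kind control the error of best rank-one approximation, because
\begin{equation}\label{eq:distance}
\min_{\rank B\le1}\frac{\|A-B\|_F^2}{\|A\|_F^2}=1-\frac{\|A\|_\sigma^2}{\|A\|_F^2}.
\end{equation}
Most work on the ratio $\|A\|_\sigma/\|A\|_F$ concerns its minimum over a whole tensor space; see, e.g.,~\cite{Qi,LNSU,AKU}. Its behavior on tensors of rank two was determined by Eisenmann and Uschmajew~\cite{EU}. The purpose of this note is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{EU}}]\label{thm:main}
Let $d\ge3$. Every real symmetric tensor $A\neq0$ of order $d$ and rank at most two satisfies
\begin{equation}\label{eq:main}
\|A\|_\sigma>\left(1-\frac1d\right)^{\frac{d-1}{2}}\|A\|_F,
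\end{equation}
and the constant cannot be improved. Over real symmetric tensors of border rank at most two,
\begin{equation}\label{eq:min}
\min_{\substack{A\ne0\\ \brank A\le2}}\frac{\|A\|_\sigma}{\|A\|_F}=\left(1-\frac1d\right)^{\frac{d-1}{2}},
\end{equation}
and the minimizers are exactly the nonzero multiples of the tensors
\[
W_d=\lim_{t\to0}\frac1t\left[(e_1+te_2)^d-e_1^d\right]=d\,e_1^{d-1}e_2,\qquad e_1,e_2\text{ orthonormal}.
\]
\end{thm}

The proof in~\cite{EU}, which is the only one we know of, treats the ratio as a nonsmooth optimization problem in $A=\alpha u^d-\beta v^d$. Generalized gradients show that a minimizer of rank two cannot have a unique best symmetric rank-one approximation, and a count of critical points then excludes $\alpha>\beta>0$. The cases $\beta\le0$ and $\alpha=\beta$ are settled by separate estimates, the latter on two ranges of the angle between $u$ and $v$. Two more estimates deal with the limit tensors.

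These estimates evaluate $A$ at a test vector $w$ in all $d$ modes. We also use a test vector, but leave one mode free, so that the result is a vector $A[w]$. One can then choose $w$ so that the mixed terms in $\|A[w]\|^2$ and $\|A\|_F^2$ coincide. This handles all coefficients and all angles at once, and the only remaining task is to bound the length of $w$. The details are in section~\ref{sec:proof}.

In~\cite[Theorem 1.2]{EU} the bound is transferred to nonsymmetric tensors by an iterated symmetrization. In section~\ref{sec:nonsym} we obtain it directly, together with a description of the minimizers, which is not given there.

\begin{thm}\label{thm:general}
Let $d\ge3$ and $n_1,\dots,n_d\ge2$. Then~\eqref{eq:main} holds for every nonzero real $n_1\times\dots\times n_d$ tensor of rank at most two, and~\eqref{eq:min} holds with the minimum taken over real tensors of this size. The minimizers arise from $W_d\in(\R^2)^{\otimes d}$ by scaling and by applying a linear isometry $\R^2\to\R^{n_i}$ in each mode.
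\end{thm}

By~\eqref{eq:distance}, the relative distance of a rank-two tensor to the rank-one tensors is thus less than $\sqrt{1-(1-1/d)^{d-1}}$, and this is optimal with or without symmetry.

\subsection*{Notation}

Throughout, $d\ge3$ and
\[
m=d-1,\qquad \kappa=\left(1+\frac1m\right)^m=\left(1-\frac1d\right)^{-(d-1)}>2,
\]
so that~\eqref{eq:main} reads $\|A\|_F^2<\kappa\|A\|_\sigma^2$. We write $\Sym_d(\R^n)$, $n\ge2$, for the symmetric tensors of order $d$, and $\langle\cdot,\cdot\rangle_F$ for the entrywise inner product. The $k$-th tensor power of a vector $u$ is $u^k$, and $u^kv^\ell$ is the symmetric part of $u^k\otimes v^\ell$. For $A\in\Sym_d(\R^n)$ the spectral norm is
\[
\|A\|_\sigma=\max_{\|w\|=1}|\langle A,w^d\rangle_F|,
\]
and the contraction $A[w]\in\R^n$ is defined by $\langle A[w],z\rangle=\langle A,w^m\otimes z\rangle_F$ for all $z$. For example, $u^d[w]=\langle u,w\rangle^m u$.

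In section~\ref{sec:proof} we follow the conventions of~\cite{EU}. The symmetric tensors of rank at most two are those of the form $\alpha u^d+\beta v^d$ (see~\cite{ZHQ}), and those of border rank at most two are their limits. Section~\ref{sec:nonsym} shows that Theorem~\ref{thm:main} is unchanged if nonsymmetric summands are admitted in both notions.

\section{Proof of the main result}\label{sec:proof}

We first record the norms of $W_d$ and a classical bound for $A[w]$. Inequality~\eqref{eq:main} is proved in section~\ref{sec:ranktwo}, and the minimizers are identified in section~\ref{sec:border}.

\subsection{The norms of $W_d$}\label{sec:W}

This computation is well known~\cite{WG,EU}. As a sum of $d$ orthonormal tensors, $W_d$ has $\|W_d\|_F^2=d$. Moreover, $\langle W_d,w^d\rangle_F=d\,x^my$ with $x=\langle w,e_1\rangle$ and $y=\langle w,e_2\rangle$. For $x^2+y^2\le1$ the AM--GM inequality gives $(x^2/m)^my^2\le d^{-d}$, with equality at $x^2/m=y^2=1/d$. Hence $\|W_d\|_\sigma^2=d\,(m/d)^m$, that is,
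\begin{equation}\label{eq:W}
\|W_d\|_F^2=\kappa\|W_d\|_\sigma^2.
\end{equation}

\subsection{A bound for contractions}

\begin{lm}\label{lm:contraction}
For $A\in\Sym_d(\R^n)$ and $w\in\R^n$ we have $\|A[w]\|\le\|A\|_\sigma\|w\|^m$.
\end{lm}

This is Kellogg's gradient inequality~\cite{Kellogg}; see also~\cite{CS}. It is immediate from Banach's theorem~\cite{Banach} that $\|A\|_\sigma$ is also the maximum of $\langle A,w_1\otimes\dots\otimes w_d\rangle_F$ over unit vectors. To be self-contained, we recall the classical direct argument.

\begin{proof}
Let $\|w\|=1$, and choose a unit vector $z\perp w$ such that $A[w]$ lies in the span of $w$ and $z$. Put
\[
f(\phi)=\langle A,(w\cos\phi+z\sin\phi)^d\rangle_F,\qquad
g(\phi)=\langle A[w],w\rangle\cos d\phi+\langle A[w],z\rangle\sin d\phi.
\]
Then $|f|\le\|A\|_\sigma$, the amplitude of $g$ is $\|A[w]\|$, and $g-f$ has a multiple zero at $0$. If $\|A[w]\|>\|A\|_\sigma$, then $g-f$ changes sign between any two consecutive extrema of $g$. It therefore has at least $2d+1$ zeros per period, counted with multiplicity. This is impossible for a nonzero trigonometric polynomial of degree at most $d$.
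\end{proof}

\subsection{Tensors of rank two}\label{sec:ranktwo}

\begin{prop}\label{prop:ranktwo}
If $A=\alpha u^d+\beta v^d\ne0$, then $\|A\|_F^2<\kappa\|A\|_\sigma^2$.
\end{prop}

The test vector is supplied by the following lemma.

\begin{lm}\label{lm:vector}
Let $0<\delta\le1$ and $0<\theta<1$, and let $u,v$ be unit vectors with $\langle u,v\rangle=(1-\delta^2)^{\theta/2}$. Then there is a vector $w$ with
\[
\langle u,w\rangle=(1+\delta)^{\theta/2},\qquad \langle v,w\rangle=(1-\delta)^{\theta/2},\qquad \|w\|^2<1+\theta.
\]
\end{lm}

\begin{proof}
Put $P=(1+\delta)^\theta$ and $Q=(1-\delta)^\theta$, so that $\langle u,v\rangle=\sqrt{PQ}<1$. The two equations determine a vector $w$ in the span of $u$ and $v$, and inverting the Gram matrix of $u,v$ gives
\begin{equation}\label{eq:length}
\|w\|^2=\frac{P+Q-2PQ}{1-PQ}.
\end{equation}
Thus $\|w\|^2<1+\theta$ is equivalent to $h(\delta)>0$, where
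\[
h(s)=1+\theta+(1-\theta)(1-s^2)^\theta-(1+s)^\theta-(1-s)^\theta.
\]
The function $h$ is continuous on $[0,1]$ with $h(0)=0$, and for $0<s<1$,
\[
h'(s)=\theta(1-s^2)^{\theta-1}\left[(1+s)^{1-\theta}-(1-s)^{1-\theta}-2(1-\theta)s\right].
\]
The bracket vanishes at $s=0$. Its derivative $(1-\theta)\left((1+s)^{-\theta}+(1-s)^{-\theta}-2\right)$ is positive, since $x^{-\theta}$ is strictly convex. Hence $h'>0$ on $(0,1)$, and $h(\delta)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ranktwo}]
We may assume $\|u\|=\|v\|=1$, $c=\langle u,v\rangle\ge0$ and $|\alpha|\ge|\beta|$. If $c=1$, then $A$ has rank one and $\|A\|_F=\|A\|_\sigma$. Otherwise take $w$ from Lemma~\ref{lm:vector} with $\theta=1/m$ and $\delta=\sqrt{1-c^{2m}}$. Then
\[
A[w]=\alpha\sqrt{1+\delta}\;u+\beta\sqrt{1-\delta}\;v.
\]
Since $\sqrt{1-\delta^2}\,\langle u,v\rangle=c^d=\langle u^d,v^d\rangle_F$, it follows that
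\begin{equation}\label{eq:identity}
\|A[w]\|^2=(1+\delta)\alpha^2+(1-\delta)\beta^2+2\alpha\beta c^d=\|A\|_F^2+\delta(\alpha^2-\beta^2).
\end{equation}
By Lemma~\ref{lm:contraction} and $\|w\|^2<1+1/m$,
\[
\|A\|_F^2\le\|A[w]\|^2\le\|w\|^{2m}\|A\|_\sigma^2<\kappa\|A\|_\sigma^2.\qedhere
\]
\end{proof}

The weights in this proof have a familiar origin. The numbers $\sqrt{(1\pm\delta)/2}$ are the entries of the square root of the Gram matrix of $u^m$ and $v^m$, as in L\"owdin's symmetric orthogonalization~\cite{Lowdin}.

\subsection{Limits of rank-two tensors}\label{sec:border}

\begin{prop}\label{prop:border}
Let $A\in\Sym_d(\R^n)$ have border rank two and rank greater than two. Then $\|A\|_F^2\le\kappa\|A\|_\sigma^2$, and equality implies that $A$ is a multiple of $W_d$ for some orthonormal $e_1,e_2$.
\end{prop}

We use the standard normal form of such tensors~\cite{BL,EU}, which follows quickly from compactness.

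\begin{lm}\label{lm:normalform}
A tensor as in Proposition~\ref{prop:border} equals $ae_1^d+bW_d$ for some $a,b\in\R$ and orthonormal $e_1,e_2$.
\end{lm}

\begin{proof}
Any two lines through the origin are spanned by vectors $e_1\pm te_2$ with $e_1,e_2$ orthonormal and $0\le t\le1$. We have $(e_1\pm te_2)^d=E\pm tO$, where
\[
E=\sum_{k\text{ even}}\binom dk t^k\,e_1^{d-k}e_2^k,\qquad
O=\sum_{k\text{ odd}}\binom dk t^{k-1}\,e_1^{d-k}e_2^k.
\]
So every symmetric tensor $T$ of rank at most two has the form $aE+bO$. Here $a=\langle T,e_1^d\rangle_F$ and $b=\langle T,e_1^m\otimes e_2\rangle_F$ are at most $\|T\|_F$ in modulus. Along a sequence of such tensors converging to $A$, the parameters $a,b,t,e_1,e_2$ are therefore bounded. Passing to a subsequence shows that $A=aE+bO$ for the limiting parameters. If $t>0$, then $A$ is a combination of $(e_1\pm te_2)^d$, contrary to $\rank A>2$. Hence $t=0$, $E=e_1^d$ and $O=W_d$.
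\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:border}]
Write $A=ae_1^d+bW_d$, where $b\ne0$ because $\rank A>2$. After changing the signs of $A$ and $e_2$ if necessary, $a\ge0$ and $b>0$. We test with $w=e_1+e_2/\sqrt m$, the maximizing direction for $W_d$, which is also used in~\cite{EU}. Then $\|w\|^{2m}=\kappa$ and $A[w]=(a+b\sqrt m)e_1+be_2$. Since $\|A\|_F^2=a^2+db^2$, Lemma~\ref{lm:contraction} gives
\[
\|A\|_F^2+2ab\sqrt m=\|A[w]\|^2\le\kappa\|A\|_\sigma^2.
\]
This proves the inequality, and equality forces $a=0$.
\end{proof}

Proposition~\ref{prop:ranktwo} is inequality~\eqref{eq:main}. Its constant is optimal by~\eqref{eq:W}, because $W_d$ is a limit of symmetric rank-two tensors. Propositions~\ref{prop:ranktwo} and~\ref{prop:border} together with~\eqref{eq:W} give~\eqref{eq:min} and its minimizers. Theorem~\ref{thm:main} is proved.

\section{The ratio for nonsymmetric tensors}\label{sec:nonsym}

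For a general tensor, $\|A\|_\sigma$ is the maximum of $|\langle A,w_1\otimes\dots\otimes w_d\rangle_F|$ over unit vectors. By Banach's theorem this extends the earlier definition, so~\eqref{eq:W} remains valid. The contraction of the first $m$ modes with $w_1,\dots,w_m$ satisfies, by definition of the norm,
\begin{equation}\label{eq:contraction}
\|A[w_1,\dots,w_m]\|\le\|A\|_\sigma\|w_1\|\cdots\|w_m\|.
\end{equation}
We repeat the argument of section~\ref{sec:proof}, letting the exponent $\theta$ depend on the mode.

\begin{prop}\label{prop:general}
Every real tensor $A\ne0$ of order $d$ and rank at most two satisfies $\|A\|_F^2<\kappa\|A\|_\sigma^2$.
\end{prop}

\begin{proof}
Write $A=\alpha\,u_1\otimes\dots\otimes u_d+\beta\,v_1\otimes\dots\otimes v_d$ with unit vectors, $c_i=\langle u_i,v_i\rangle\ge0$ and $|\alpha|\ge|\beta|$. Let $C=c_1\cdots c_m$. If $C=1$, then $A$ has rank one. If $C=0$, the two summands are orthogonal and $\|A\|_F^2\le2\alpha^2\le2\|A\|_\sigma^2$. In both cases we are done, as $\kappa>2$.

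Otherwise put $\delta=\sqrt{1-C^2}$ and write $c_i=C^{\theta_i}$ for $i\le m$, so that $\theta_i\ge0$ and $\theta_1+\dots+\theta_m=1$. There are vectors $w_i$ with
\[
\langle u_i,w_i\rangle=(1+\delta)^{\theta_i/2},\qquad\langle v_i,w_i\rangle=(1-\delta)^{\theta_i/2},\qquad\|w_i\|^2\le1+\theta_i.
\]
Indeed, for $0<\theta_i<1$ this is Lemma~\ref{lm:vector}, for $\theta_i=1$ formula~\eqref{eq:length} gives $\|w_i\|^2=2$, and for $\theta_i=0$ we take $w_i=u_i=v_i$. As in~\eqref{eq:identity}, the vector
\[
A[w_1,\dots,w_m]=\alpha\sqrt{1+\delta}\;u_d+\beta\sqrt{1-\delta}\;v_d
\]
has squared norm $\|A\|_F^2+\delta(\alpha^2-\beta^2)$. By~\eqref{eq:contraction} and the AM--GM inequality,
\[
\frac{\|A\|_F^2}{\|A\|_\sigma^2}\le\prod_{i=1}^m\|w_i\|^2\le\prod_{i=1}^m(1+\theta_i)\le\kappa.
\]
The last inequality is strict unless all $\theta_i$ equal $1/m$, and then the middle one is strict.
\end{proof}

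\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:general}, continuity and~\eqref{eq:W} give~\eqref{eq:main} and~\eqref{eq:min}, and show that the listed tensors are minimizers. Conversely, let $A$ be a minimizer. Then $\rank A>2$.

Every tensor $T$ of rank at most two is a combination of two tensors $\bigotimes_{i=1}^d(x_i\pm t\gamma_iy_i)$, with orthonormal pairs $x_i,y_i$, a unit vector $\gamma\in\R^d$ and $0\le t\le\sqrt d$. Separating even and odd powers of $t$, we write these two tensors as $E\pm tO$, so that $T=aE+bO$. Let $X=x_1\otimes\dots\otimes x_d$, and let $Y_i$ be $X$ with $x_i$ replaced by $y_i$. Then $a=\langle T,X\rangle_F$ and $b\gamma_i=\langle T,Y_i\rangle_F$, whence $a^2+b^2\le\|T\|_F^2$. As in Lemma~\ref{lm:normalform}, compactness shows that $A$ has the same form with $t=0$, that is,
\[
A=aX+b_1Y_1+\dots+b_dY_d.
\]
After sign changes, $a,b_i\ge0$. The number $r=(b_1^2+\dots+b_m^2)^{1/2}$ is positive, since otherwise $A$ would have rank one. For $w_i=x_i+(b_i/r)y_i$ we get $A[w_1,\dots,w_m]=(a+r)x_d+b_dy_d$, and so
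\[
\|A\|_F^2+2ar\le\|A\|_\sigma^2\prod_{i=1}^m\left(1+\frac{b_i^2}{r^2}\right)\le\kappa\|A\|_\sigma^2=\|A\|_F^2.
\]
Hence $a=0$ and $b_1=\dots=b_{d-1}$. Leaving the first mode free instead of the last gives $b_2=\dots=b_d$. As $d\ge3$, we conclude that $A=b_1(Y_1+\dots+Y_d)$, as claimed.
\end{proof}

Suppose that such a minimizer is symmetric. Its mode-$i$ unfolding $M_i$ satisfies $M_iM_i^T=b_1^2(m\,x_ix_i^T+y_iy_i^T)$, and this matrix does not depend on $i$. Since $m\ge2$, we get $x_i=\pm x_1$ and $y_i=\pm y_1$. Each $Y_i$ is then, up to sign, a permutation of $x_1^m\otimes y_1$, and symmetry forces the signs to agree. So $A$ is a multiple of $x_1^{d-1}y_1$. Thus Theorem~\ref{thm:main} also holds when rank and border rank are taken in the full tensor space.

Finally, Proposition~\ref{prop:general} holds over $\C$ with the same proof. One moves phases into $\beta$ to achieve $c_i\ge0$, takes the same real combinations $w_i$ of $u_i$ and $v_i$, and reads $|\alpha|^2$, $|\beta|^2$, $\operatorname{Re}(\alpha\bar\beta)$ for $\alpha^2$, $\beta^2$, $\alpha\beta$. The constant is still optimal, because $W_d$ has nonnegative entries and hence the same spectral norm over $\R$ and $\C$. Since tensors of rank two are dense in $\C^2\otimes\C^2\otimes\C^2$, the case $d=3$ recovers the theorem of Cobos, K\"uhn and Peetre~\cite{CKP} that the minimal ratio on this whole space is $2/3$. This confirms the connection suggested at the end of~\cite{EU}.

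\begin{thebibliography}{99}

\bibitem{AKU}
A.~Agrachev, K.~Kozhasov, and A.~Uschmajew.
Chebyshev polynomials and best rank-one approximation ratio.
\emph{SIAM J. Matrix Anal. Appl.}, 41:308--331, 2020.

\bibitem{Banach}
S.~Banach.
\"Uber homogene Polynome in $(L^2)$.
\emph{Studia Math.}, 7:36--44, 1938.

\bibitem{BL}
J.~Buczy\'nski and J.~M. Landsberg.
On the third secant variety.
\emph{J. Algebraic Combin.}, 40:475--502, 2014.

\bibitem{CKP}
F.~Cobos, T.~K\"uhn, and J.~Peetre.
Extreme points of the complex binary trilinear ball.
\emph{Studia Math.}, 138:81--92, 2000.

\bibitem{CS}
J.~G. van der Corput and G.~Schaake.
Ungleichungen f\"ur Polynome und trigonometrische Polynome.
\emph{Compositio Math.}, 2:321--361, 1935.

\bibitem{EU}
H.~Eisenmann and A.~Uschmajew.
Maximum relative distance between real rank-two and rank-one tensors.
\emph{Ann. Mat. Pura Appl.}, 202:993--1009, 2023. arXiv:2111.12611.

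\bibitem{Kellogg}
O.~D. Kellogg.
On bounded polynomials in several variables.
\emph{Math. Z.}, 27:55--64, 1928.

\bibitem{LNSU}
Z.~Li, Y.~Nakatsukasa, T.~Soma, and A.~Uschmajew.
On orthogonal tensors and best rank-one approximation ratio.
\emph{SIAM J. Matrix Anal. Appl.}, 39:400--425, 2018.

\bibitem{Lowdin}
P.-O. L\"owdin.
On the non-orthogonality problem connected with the use of atomic wave functions in the theory of molecules and crystals.
\emph{J. Chem. Phys.}, 18:365--375, 1950.

\bibitem{Qi}
L.~Qi.
The best rank-one approximation ratio of a tensor space.
\emph{SIAM J. Matrix Anal. Appl.}, 32:430--442, 2011.

\bibitem{WG}
T.-C. Wei and P.~M. Goldbart.
Geometric measure of entanglement and applications to bipartite and multipartite quantum states.
\emph{Phys. Rev. A}, 68:042307, 2003.

\bibitem{ZHQ}
X.~Zhang, Z.-H. Huang, and L.~Qi.
Comon's conjecture, rank decomposition, and symmetric rank decomposition of symmetric tensors.
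\emph{SIAM J. Matrix Anal. Appl.}, 37:1719--1728, 2016.

\end{thebibliography}

\end{document}
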